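\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\med}{\mathsf m}
\newcommand{\DN}{\Delta_{\mathcal N}}
\newcommand{\DD}{\Delta_{\mathcal D}}
\newcommand{\dom}{\vartriangleleft}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A short proof of the symmetrization theorem\\ for fractional Neumann problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Volzone compares, in the sense of mass concentration, the solution of a spectral fractional Neumann problem and its harmonic extension with those of a radial Dirichlet problem on a ball of half the volume. We give a short proof, valid for all $\sigma\in(0,1)$ and all integrable data. The concentration to be estimated is a supremum of linear functionals. This reduces the theorem to the heat flow, which can then be handled by elementary calculus at one maximum point. No formula for differentiating integrals over moving level sets is needed.
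\end{abstract}

\section{Introduction}

This note deals with symmetrization estimates for the nonlocal problem
\begin{equation}\label{neu}
\begin{cases}
(-\Delta)^\sigma u=f&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $0<\sigma<1$, $\Omega$ is a smooth bounded connected open subset of $\R^N$, $N\ge2$, the operator is the spectral power of the Neumann Laplacian, and $\int_\Omega f=0$. Our aim is a short, self-contained proof of Volzone's comparison theorem \cite[Theorem 4.1]{V}.

For $\sigma=1$ the subject begins with Maderna and Salsa \cite{MS}, who adapted Talenti's method \cite{T} to Neumann conditions. As level sets may reach $\partial\Omega$, the geometric input is the relative isoperimetric inequality
\begin{equation}\label{iso}
P_\Omega(E)\ge I(|E|)\quad\text{if }|E|\le M:=|\Omega|/2,\qquad I(s):=Q^{-1}s^{1-1/N},
\end{equation}
where $P_\Omega$ is the perimeter in $\Omega$ and $Q=Q(\Omega)$ is the best constant. To stay in the range $|E|\le M$, one splits a function $h$ at its median:
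\begin{equation}\label{median}
\med(h)=\inf\{k:|\{h>k\}|\le M\},\qquad h_1=(h-\med(h))^+,\quad h_2=(h-\med(h))^- .
\end{equation}
Maderna and Salsa bound the rearrangements of $u_1$ and $u_2$ by solutions of radial Dirichlet problems on a ball of measure $M$. The parabolic case, in which the median moves with time, was treated by Bramanti \cite{Br}.

For $\sigma<1$, Volzone estimates the sum of the two rearrangements. He combines Bramanti's ideas with the symmetrization of the extension problem \cite{CS,ST}, which had been introduced for Dirichlet conditions in \cite{dBV}. His argument changes the extension variable, differentiates the median twice in that variable, and uses the first and second order derivation formulas of \cite{MR,FM}. It then passes to the limit in the condition on the base of the cylinder, and ends with a maximum principle for a degenerate inequality that holds almost everywhere in an unbounded strip. We know of no other published proof; the direct method of \cite{FV} concerns the restricted Dirichlet fractional Laplacian.

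We need none of these steps. The quantity to be estimated can be written without the median, as
\begin{equation}\label{K}
K_h(s)=\sup\Big\{\int_Eh\,dx-\int_Fh\,dx:\ E,F\subset\Omega,\ |E|=|F|=s\Big\},\qquad 0\le s\le M .
\end{equation}
We use this expression twice. Since $K_h$ is sublinear in $h$, and the extension is a positive superposition of heat flows, it suffices to compare heat flows. Since $K_h$ is a supremum, that comparison can be made at a single maximum point, with $E$ and $F$ held fixed while time varies.

The ingredients have the following sources. The heat flow comparison is essentially Bramanti's \cite{Br}, and we claim no novelty for its statement; we prove it in full. Working with suprema over sets of given measure is the idea of Baernstein's star function \cite{Ba}, which Langford \cite{L} applied to Neumann problems. The truncation in Lemma \ref{flux} is that of \cite{T,MS}, and the semigroup formula for the extension is due to Stinga and Torrea \cite{ST}. Transferring heat flow inequalities to fractional operators by subordination is a familiar device, see for instance \cite{ACMM}. Our contribution is the way these are combined.

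\medskip
\noindent\textsc{Organization of the paper and main results.} Section \ref{s2} contains two lemmas on $K_h$, and Section \ref{s3} expresses the extensions through heat semigroups. Volzone's theorem is stated and proved in Section \ref{s4}. Section \ref{s5} shows that the same argument covers a zero order term and the fractional parabolic equation.

\section{Rearrangements and mass concentration}\label{s2}

Let $\omega_N$ be the measure of the unit ball. We write $B_s$ for the ball of \emph{measure} $s$ centered at the origin, and $B=B_M$. For an integrable $\phi\ge0$, we denote by $\phi^*$ its decreasing rearrangement and put $\phi^\#(x)=\phi^*(\omega_N|x|^N)$. We recall that (see \cite[Chapter 2]{BS})
\begin{equation}\label{bath}
\int_{B_s}\phi^\#dx=\int_0^s\phi^*d\tau=\max_{|E|=s}\int_E\phi\,dx .
\end{equation}
For nonnegative radial functions on $B$, the notation $\phi\prec\psi$ means that $\int_{B_s}\phi\le\int_{B_s}\psi$ for all $s\in[0,M]$. For $h\in L^1(\Omega)$ and a nonnegative radial $g\in L^1(B)$ we write
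\[
h\dom g\qquad\text{if}\qquad K_h(s)\le\int_{B_s}g\,dx\quad\text{for all }s\in[0,M].
\]

\begin{lemma}\label{sup}
For $h\in L^1(\Omega)$, $m\in\R$ and $0\le s\le M$,
\[
K_h(s)\le\int_0^s\big[((h-m)^+)^*+((h-m)^-)^*\big]\,d\tau ,
\]
with equality if $m=\med(h)$. In particular, $h\dom g$ if and only if $h_1^\#+h_2^\#\prec g$.
\end{lemma}

\begin{proof}
If $|E|=|F|=s$, then $\int_Eh-\int_Fh\le\int_E(h-m)^++\int_F(h-m)^-$, and \eqref{bath} gives the inequality. If $m=\med(h)$, both $\{h\ge m\}$ and $\{h\le m\}$ have measure at least $M$. The maximizing sets in \eqref{bath} for $(h-m)^+$ and $(h-m)^-$ can therefore be chosen inside them, and this gives equality.
\end{proof}

Thus $K_h$ is continuous in $s$. Since $|K_h(s)-K_{\tilde h}(s)|\le\|h-\tilde h\|_{L^1}$ by \eqref{K}, it is jointly continuous in $(s,h)\in[0,M]\times L^1(\Omega)$.

The next lemma is the only place where \eqref{iso} is used.

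\begin{lemma}\label{flux}
Let $h\in C^2(\overline\Omega)$ be nonconstant and real analytic in $\Omega$, with $\partial_\nu h=0$ on $\partial\Omega$. Then $K_h\in C^1([0,M])$ and $K_h'(M)=0$. For each $s\in(0,M]$, the supremum in \eqref{K} is attained by sets $E,F$ such that
\begin{equation}\label{fluxineq}
I(s)^2\,\limsup_{r\uparrow s}\frac{K_h'(r)-K_h'(s)}{s-r}\le\int_F\Delta h\,dx-\int_E\Delta h\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The level sets of $h$ are null, by analyticity, and $\Omega$ is connected. Hence $k\mapsto|\{h>k\}|$ is continuous and strictly decreasing on $[\min h,\max h]$. Let $a$ be its inverse and let $b(s)=a(|\Omega|-s)$. Among sets of measure $s$, the set $E_s=\{h>a(s)\}$ maximizes the integral of $h$ and $F_s=\{h<b(s)\}$ minimizes it. So
\[
K_h(s)=\int_{E_s}h\,dx-\int_{F_s}h\,dx=\int_0^s(a-b)\,d\tau .
\]
Thus $K_h'=a-b$ is continuous and vanishes at $M$.

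For $0<r<s\le M$ put $\delta=a(r)-a(s)>0$ and $\theta=\min\{1,(h-a(s))^+/\delta\}$. For $0<k<1$ the set $\{\theta>k\}$ lies between $E_r$ and $E_s$, so \eqref{iso} and the coarea formula give $\int_\Omega|\nabla\theta|\ge I(r)$. Almost everywhere, $\nabla\theta$ equals $\nabla h/\delta$ on $E_s\setminus E_r$, which has measure $s-r$, and vanishes elsewhere. By the Cauchy--Schwarz inequality and Green's formula,
\[
I(r)^2\,\frac{a(r)-a(s)}{s-r}\le\delta\int_\Omega|\nabla\theta|^2dx=\int_\Omega\nabla h\cdot\nabla\theta\,dx=-\int_\Omega\theta\,\Delta h\,dx .
\]
As $r\uparrow s$, the right-hand side tends to $-\int_{E_s}\Delta h$. The same estimate holds for $-h$, with $-b$ and $F_s$ in place of $a$ and $E_s$. Adding the two gives \eqref{fluxineq} with $E=E_s$ and $F=F_s$.
\end{proof}

\section{Functional background}\label{s3}

Set $\gamma=(N\omega_N^{1/N}Q)^{-2}$. Let $\DN$ be the Neumann Laplacian in $\Omega$ and $\DD$ the Dirichlet Laplacian in $B$. We use these standard properties of the heat equation (see \cite{D} and \cite[\S2.3 and \S7.1]{E}).
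\begin{itemize}
\item The semigroups $e^{t\DN}$ and $e^{t\gamma\DD}$ are positive and strongly continuous on $L^1$. The second preserves radial symmetry.
\item For $t>0$ their orbits are classical solutions, smooth up to the boundary and real analytic in $x$ in the interior.
\item The orbits decay exponentially in $L^1$ as $t\to\infty$, provided in the Neumann case that the datum has mean zero.
\end{itemize}

Problem \eqref{neu} will be compared with the spectral Dirichlet problem
\begin{equation}\label{dir}
\begin{cases}
(-\gamma\Delta)^\sigma v=g&\text{in }B,\\
v=0&\text{on }\partial B .
\end{cases}
\end{equation}
With $\kappa_\sigma=2^{1-2\sigma}\Gamma(1-\sigma)/\Gamma(\sigma)$, the harmonic extensions $w$ of $u$ and $\xi$ of $v$ solve
\begin{equation}\label{extN}
\begin{cases}
w_{yy}+\frac{1-2\sigma}{y}w_y+\Delta_xw=0&\text{in }\Omega\times(0,\infty),\\
\partial_\nu w=0&\text{on }\partial\Omega\times(0,\infty),\\
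-\lim_{y\to0^+}y^{1-2\sigma}w_y=\kappa_\sigma f&\text{in }\Omega,
\end{cases}
\end{equation}
\begin{equation}\label{extD}
\begin{cases}
\xi_{yy}+\frac{1-2\sigma}{y}\xi_y+\gamma\Delta_x\xi=0&\text{in }B\times(0,\infty),\\
\xi=0&\text{on }\partial B\times(0,\infty),\\
-\lim_{y\to0^+}y^{1-2\sigma}\xi_y=\kappa_\sigma g&\text{in }B,
\end{cases}
\end{equation}
and $u=w(\cdot,0)$, $v=\xi(\cdot,0)$. As in \cite{V}, weak solutions are sought in the space $H^1$ with weight $y^{1-2\sigma}$. One requires $\xi$ to vanish on the lateral boundary. One normalizes $w$ to have mean zero for each $y$, and then allows the addition of a constant $C$. A weak solution exists when the datum lies in the dual of the corresponding trace space.

The following formulas are those of \cite[Theorem 1.1]{ST}. We verify them for the data we need.

\begin{lemma}\label{rep}
Let $f\in L^1(\Omega)$ have mean zero, let $g\in L^1(B)$, and put
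\[
G(y,t)=\frac{t^{\sigma-1}}{\Gamma(\sigma)}\,e^{-y^2/4t}>0 .
\]
Whenever they exist, the weak solutions of \eqref{extN} and \eqref{extD} are given for all $y\ge0$ by
\begin{equation}\label{formula}
w(\cdot,y)=C+\int_0^\infty G(y,t)\,e^{t\DN}f\,dt,\qquad
\xi(\cdot,y)=\int_0^\infty G(y,t)\,e^{t\gamma\DD}g\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The integrals converge in $L^1$ by exponential decay. Let $\varphi$ be an eigenfunction of $-\DN$ with eigenvalue $\lambda>0$. Testing \eqref{extN} with products $\varphi(x)\eta(y)$ shows that $\alpha(y)=\int_\Omega w(x,y)\varphi(x)\,dx$ is a finite energy solution of
\[
\alpha''+\tfrac{1-2\sigma}{y}\,\alpha'=\lambda\alpha,\qquad-\lim_{y\to0^+}y^{1-2\sigma}\alpha'=\kappa_\sigma\int_\Omega f\varphi\,dx .
\]
Such a solution is unique, by coercivity. Now let $\beta(y)=\int_0^\infty G(y,t)e^{-\lambda t}dt$. Since $G_{yy}+\frac{1-2\sigma}yG_y=G_t$, integration by parts in $t$ shows that $\beta$ satisfies the same differential equation. It is bounded, $\beta$ and $\beta'$ decay exponentially, and the substitution $r=y^2/4t$ gives
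\[
-y^{1-2\sigma}\beta'(y)=\frac{2^{1-2\sigma}}{\Gamma(\sigma)}\int_0^\infty r^{-\sigma}e^{-r-\lambda y^2/4r}\,dr\longrightarrow\kappa_\sigma\qquad(y\to0^+).
\]
So $\beta$ has finite energy and $\alpha=\beta\int_\Omega f\varphi$. The two sides of the first formula therefore have the same eigenfunction coefficients, and so coincide. For $\xi$, use the eigenfunctions of $-\gamma\DD$.
\end{proof}

For integrable data outside the dual space, we take \eqref{formula} as the definition of $w$ and $\xi$. These are the $L^1$ limits of the weak solutions with bounded approximating data.

\section{The main result}\label{s4}

For each $y\ge0$, let $w_1(\cdot,y)$ and $w_2(\cdot,y)$ be obtained from $w(\cdot,y)$ as in \eqref{median}. All rearrangements are taken in $x$.

\begin{theorem}[Volzone]\label{main}
Let $0<\sigma<1$ and let $f\in L^1(\Omega)$ have mean zero. Let $u$ be any solution of \eqref{neu} and $w$ its extension. Let $v$ solve \eqref{dir} with $g=(f^+)^\#+(f^-)^\#$, and let $\xi$ be its extension. Then for every $y\ge0$
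\[
w_1^\#(\cdot,y)+w_2^\#(\cdot,y)\prec\xi(\cdot,y),
\]
and
\begin{equation}\label{conc}
\int_0^s\big(w_1^*(\tau,y)+w_2^*(\tau,y)\big)\,d\tau\le\int_0^s\xi^*(\tau,y)\,d\tau\qquad\text{for all }s\in[0,|\Omega|/2].
\end{equation}
\end{theorem}

\begin{remark}
In \cite{V} the datum is a mean zero element of $H^\sigma(\Omega)'$. For $(f^\pm)^\#$ to be defined and locally integrable in $B$, that element must be an $L^1$ function. So Theorem \ref{main} covers all the data for which the original statement has a meaning.
\end{remark}

We first prove the corresponding statement for the heat flow.

\begin{proposition}\label{heat}
Let $f\in L^1(\Omega)$, and let $g\in L^1(B)$ be nonnegative and radial. If $f\dom g$, then $e^{t\DN}f\dom e^{t\gamma\DD}g$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Put $p(t)=e^{t\DN}f$, $q(t)=e^{t\gamma\DD}g$ and $V(s,t)=\int_{B_s}q(t)\,dx\ge0$. For $s,t>0$, the derivative $V_s$ is the value of $q(t)$ on the sphere $\partial B_s$, whose area is $A=N\omega_N^{1/N}s^{1-1/N}$. Hence the radial derivative of $q(t)$ there is $AV_{ss}$, and the divergence theorem gives $V_t=\gamma A^2V_{ss}$. By the choice of $\gamma$ and the Dirichlet condition,
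\begin{equation}\label{V}
V_t=I(s)^2V_{ss}\quad(0<s\le M),\qquad V_s(M,t)=0 .
\end{equation}

Suppose the conclusion fails. Then for some $\varepsilon,T>0$ the continuous function
\[
Z(s,t)=K_{p(t)}(s)-V(s,t)-\varepsilon t
\]
has a positive maximum over $[0,M]\times[0,T]$, at a point $(s_0,t_0)$. We have $s_0>0$ because $Z(0,t)\le0$, and $t_0>0$ because $f\dom g$. The function $h=p(t_0)$ is not constant, since $K_h(s_0)>0$. Let $E,F$ be the sets given by Lemma \ref{flux} for $h$ and $s_0$.

\smallskip
\emph{Varying $t$.} The function $t\mapsto\int_Ep(t)-\int_Fp(t)-V(s_0,t)-\varepsilon t$ is at most $Z(s_0,t)$, with equality at $t_0$. Its maximum on $[0,t_0]$ is therefore attained at $t_0$, where its derivative must be nonnegative:
\begin{equation}\label{time}
\int_E\Delta h\,dx-\int_F\Delta h\,dx\ge V_t(s_0,t_0)+\varepsilon .
\end{equation}

\emph{Varying $s$.} The derivative $Z_s(\cdot,t_0)=K_h'-V_s(\cdot,t_0)$ vanishes at $s_0$. If $s_0<M$ this is because the maximum is interior, and if $s_0=M$ both terms are zero. As $s_0$ is a maximum point, the mean value theorem gives points $r_n\uparrow s_0$, $r_n<s_0$, with $Z_s(r_n,t_0)\ge0$. Hence
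\[
\frac{K_h'(r_n)-K_h'(s_0)}{s_0-r_n}\ge\frac{V_s(r_n,t_0)-V_s(s_0,t_0)}{s_0-r_n}\longrightarrow-V_{ss}(s_0,t_0).
\]
By \eqref{fluxineq} and \eqref{V},
\[
\int_E\Delta h\,dx-\int_F\Delta h\,dx\le I(s_0)^2V_{ss}(s_0,t_0)=V_t(s_0,t_0),
\]
which contradicts \eqref{time}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{sup} with $m=0$ gives $f\dom g$. Let $|E|=|F|=s\le M$. The constant in \eqref{formula} cancels in the difference below, so Proposition \ref{heat} yields
\begin{align*}
\int_Ew(x,y)\,dx-\int_Fw(x,y)\,dx&=\int_0^\infty G(y,t)\Big(\int_Ee^{t\DN}f\,dx-\int_Fe^{t\DN}f\,dx\Big)dt\\
&\le\int_0^\infty G(y,t)\int_{B_s}e^{t\gamma\DD}g\,dx\,dt=\int_{B_s}\xi(x,y)\,dx .
\end{align*}
Thus $w(\cdot,y)\dom\xi(\cdot,y)$, which is the first assertion by Lemma \ref{sup}. Inequality \eqref{conc} follows because $\int_{B_s}\xi\le\int_0^s\xi^*$, by \eqref{bath}.
\end{proof}

\subsection{Consequences}

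The proof uses only that $g$ is nonnegative, radial and integrable, with $f\dom g$. So $g$ may be replaced by any more concentrated datum, as in \cite{V}. By Lemma \ref{sup} it may also be replaced by $((f-m)^+)^\#+((f-m)^-)^\#$ for any $m\in\R$.

At $y=0$ the theorem reads $u_1^\#+u_2^\#\prec v$. Dividing \eqref{conc} by $s$ and letting $s\to0$ gives the oscillation bound
\[
\operatorname*{ess\,sup}_\Omega u-\operatorname*{ess\,inf}_\Omega u\le\|v\|_{L^\infty(B)} .
\]
The Lebesgue, Lorentz and Orlicz estimates of \cite[Section 4]{V} are deduced there from the same comparison.

\section{Zero order terms and parabolic equations}\label{s5}

The computation that proved Theorem \ref{main} shows that $\dom$ is preserved by sums and by integration against positive measures. So if $\Phi(\lambda)=\int_{[0,\infty)}e^{-\lambda t}d\mu(t)$ for a finite positive measure $\mu$, Proposition \ref{heat} gives
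\begin{equation}\label{cm}
f\dom g\quad\Longrightarrow\quad\Phi(-\DN)f\dom\Phi(-\gamma\DD)g .
\end{equation}
This class of functions $\Phi$ is closed under products. It contains $e^{-\tau\lambda^\sigma}$, $\tau\ge0$, the Laplace transform of a one-sided stable law \cite{SSV}. It therefore contains $(c+\lambda^\sigma)^{-1}=\int_0^\infty e^{-c\tau}e^{-\tau\lambda^\sigma}d\tau$ for $c>0$. It also contains
\[
\rho_y(\lambda)=\frac1{\Gamma(\sigma)}\int_0^\infty e^{-\lambda y^2/4r}\,e^{-r}r^{\sigma-1}dr ,
\]
the multiplier that maps a function to its harmonic extension at height $y$ \cite[Theorem 1.1]{ST}. The other two comparison theorems of \cite{V} follow.

\smallskip
\noindent\textsl{1. Zero order term.} Let $c>0$ and $f\in L^1(\Omega)$. Add $cu$ and $cv$ to the left-hand sides of \eqref{neu} and \eqref{dir}, and take $g=f_1^\#+f_2^\#$, with $f_1,f_2$ as in \eqref{median}. Then \eqref{cm} with $\Phi(\lambda)=\rho_y(\lambda)/(c+\lambda^\sigma)$ gives \eqref{conc} for the extensions of $u$ and $v$.

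\smallskip
\noindent\textsl{2. Parabolic equation.} Let $u_0\in L^1(\Omega)$ and $f\in L^1(\Omega\times(0,T))$. Let $u$ and $v$ be the mild solutions of
\begin{align*}
u_t+(-\DN)^\sigma u&=f,&u(0)&=u_0,\\
v_t+(-\gamma\DD)^\sigma v&=(f^+)^\#+(f^-)^\#,&v(0)&=(u_0)_1^\#+(u_0)_2^\# .
\end{align*}
Applying \eqref{cm} with $\Phi(\lambda)=e^{-\tau\lambda^\sigma}$ to each term of Duhamel's formula gives $u(t)\dom v(t)$. That is, $u_1^\#(\cdot,t)+u_2^\#(\cdot,t)\prec v(\cdot,t)$ for all $t\in[0,T]$.

\section{Comments}

The final section of \cite{V} indicates an extension to powers of divergence form operators with measurable coefficients. We do not treat it here, since Lemma \ref{flux} and Proposition \ref{heat} use the smoothness and spatial analyticity of the heat flow. The case of a variable coefficient $c(x)$, also raised there, lies outside \eqref{cm}, because the solution operator is then no longer a function of the Laplacian.

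\noindent\textit{Mathematics Subject Classification.} 35B45, 35R11, 35K20.

\noindent\textit{Keywords and phrases.} Mass concentration, spectral fractional Laplacian, Neumann conditions, heat semigroup, subordination.

\end{document}
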